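\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\tF}{\widetilde{\mathbf{F}}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\SU}{\mathbf{SU}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ff}{\mathfrak{f}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{definition}
\newtheorem{conjecture}{Conjecture}
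\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\title{Cartan Involutions and the Weak Lehmer Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pham and Thilmany proved that Margulis' conjecture on the uniform discreteness
of cocompact lattices is equivalent to a weak form of Lehmer's conjecture.
Their proof constructs lattices separately for each type of real simple group.
We give a short proof of their theorem in which a single construction serves
for all types and no classification is used.
\end{abstract}

\maketitle

\section{Introduction and main result}

\subsection{Margulis' conjecture}
Margulis \cite[IX, (4.21)]{Mar} predicted that in higher rank, only the torsion
elements of cocompact lattices can come close to the identity. The terminology
for lattices is recalled in \S\ref{definitions}.

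\begin{conjecture}[Margulis]\label{margulis}
If $\bG$ is a connected semisimple $\R$-group with $\rank_\R\bG\geq 2$, then some
neighborhood of $1$ in $\bG(\R)$ meets every irreducible cocompact lattice in
torsion elements only.
\end{conjecture}

Following \cite{PT}, we say that \emph{Margulis' conjecture holds for a family}
of semisimple $\R$-groups if each member, whatever its rank, has such a
neighborhood for its irreducible cocompact \emph{arithmetic} lattices.

\subsection{Lehmer's conjecture}
For a monic polynomial $P\in\C[X]$, let $s(P)$ be the number of its roots of
modulus $>1$, counted with multiplicity. The product of their moduli is the
\emph{Mahler measure} $\M(P)$. Lehmer's conjecture says that $1$ is isolated among
the Mahler measures of monic integer polynomials. The weak form lets the gap
depend on $s(P)$.

\begin{conjecture}[weak Lehmer]\label{lehmer}
For every integer $s\geq1$ there is an $\varepsilon>0$ such that no monic
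$P\in\Z[X]$ with $s(P)\leq s$ satisfies $1<\M(P)\leq 1+\varepsilon$.
\end{conjecture}

The assertion for one value of $s$ is \emph{Lehmer's conjecture at level $s$}.
Since $\M$ is multiplicative and $s(\cdot)$ is additive, it suffices to check it
for irreducible $P$.

\subsection{Main result}
Let $\bF$ be an isotropic, absolutely almost simple $\R$-group, and put
\[
\bG_{r,t}=\bF^{\,r}\times(\Res_{\C/\R}\bF)^{t},\qquad
\mathscr{T}^{(s)}_{\bF}=\{\bG_{r,t}\mid r,t\geq 0,\ r+2t\leq s\}.
\]

\begin{theorem*}[Pham--Thilmany \cite{PT}]\leavevmode
\begin{enumerate}
\item[(a)] For every such $\bF$ and every $s\geq1$, Margulis' conjecture for
$\mathscr{T}^{(s)}_{\bF}$ implies Lehmer's conjecture at level $s$.
\item[(b)] Conjectures \ref{margulis} and \ref{lehmer} are equivalent.
\end{enumerate}
\end{theorem*}

The purpose of this note is to give a simpler proof. The idea for (a) is as
follows. A polynomial with $s(P)\leq s$ and small Mahler measure $>1$ has a root
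$\alpha$ on the unit circle. We take as our lattice the group of points of the
\emph{compact} form of $\bF$ whose entries are integers of $\Q(\alpha)$. For a suitable
rational structure, the compact form contains a circle
$\{\diag(z^{m_1},\dots,z^{m_n}): |z|=1\}$. Setting $z=\alpha$ gives an element of the
lattice, and its Galois conjugates can be read off from the roots of $P$.

\subsection{Notation and conventions}
We write $\cO_L$ for the ring of integers of a number field $L$. For a $\Q$-group
$\bH\subset\GL_N$, we put $\bH(\Z)=\bH(\Q)\cap\GL_N(\Z)$. The \emph{unit circle} is
$\{z\in\C:|z|=1\}$.

\section{Earlier work}

That Conjecture \ref{lehmer} implies Conjecture \ref{margulis} is an observation
of Margulis \cite[IX, (4.21)]{Mar}; we reproduce the argument in
\S\ref{converse}. In the other direction, Sury \cite{Sur} and Neumann--Reid
\cite{NR} tied Salem numbers to short geodesics on arithmetic surfaces, and
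Emery--Ratcliffe--Tschantz \cite{ERT} did so for hyperbolic orbifolds of higher
dimension. After \cite{PT}, Fr\k{a}czyk and Pham \cite{FP} sharpened Margulis'
implication; for the direction (a) they rely on \cite{PT}.

The proof of (a) in \cite{PT} treats $\SL_n$ with a hermitian form over
$\Q(\alpha)/\Q(\alpha+\alpha^{-1})$. It then goes through the classification of real
simple groups, using quaternion, octonion and Albert algebras and the
Freudenthal--Tits magic square. In each case the archimedean forms of the group
and the integrality of a suitable element have to be checked. We keep the overall
strategy of \cite{PT}, and for $\SL_n$ our lattice is theirs. All the other cases
are replaced by Lemma \ref{model}. We also do without Voutier's height bound and
strong approximation, and we need Smyth's theorem only in a weak form, which is
proved below.

Two further ideas are borrowed. Twisting a rational form of a Lie algebra by a
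Cartan involution is Borel's method for producing cocompact lattices \cite{Bor}.
The rational form in Lemma \ref{model} is his; see \cite{Mor,Kam} for refinements.
What we add is a cocharacter inverted by the involution, which puts a prescribed
unit into the lattice. The argument with Blaschke products in Lemma \ref{circle}
is a well-known shortened version of Smyth's \cite{Smy}.

\section{Arithmetic lattices}

\subsection{Definitions and two classical theorems}\label{definitions}
Let $\bG$ be a connected semisimple $\R$-group without anisotropic factors, and
let $(\bG_i)_{i\in I}$ be its almost $\R$-simple factors. For $J\subset I$, let $G_J$ be
the group of real points of $\prod_{i\in J}\bG_i$. A lattice $\Gamma\subset\bG(\R)$ is
\emph{irreducible} if $(\Gamma\cap G_J)(\Gamma\cap G_{I\setminus J})$ has infinite index in
$\Gamma$ whenever $\emptyset\neq J\subsetneq I$. Such a lattice is \emph{arithmetic} if it is
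commensurable with $\pi(\bH(\Z))$, where $\bH$ is a connected semisimple almost
$\Q$-simple $\Q$-group and $\pi:\bH\to\bG$ is an $\R$-epimorphism with $(\ker\pi)(\R)$
compact.

For general $\bG$, let $\bG'$ be the quotient of $\bG$ by its center and its
anisotropic factors. The map $\bG(\R)\to\bG'(\R)$ has compact kernel and open image
of finite index. We call a lattice irreducible if its image in $\bG'(\R)$
is.\footnote{This agrees with the previous definition when there are no
anisotropic factors, and it is how the notion is used in \cite[\S3.2]{PT}. Some
such convention is needed. If the index condition were simply imposed on all
factors, the graph in $\SL_2(\R)\times\SL_2(\R)\times\SU_2(\R)$ of a generic unitary
character of a product of two surface groups would count as irreducible.}

Apart from textbook material, we use only the following two results.

\begin{theorem*}[Compactness criterion \cite{BHC,MT}]
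If $\bH$ is a connected semisimple $\Q$-group and $\bH(\Q)$ has no unipotent element
other than $1$, then $\bH(\Z)$ is a cocompact lattice in $\bH(\R)$.
\end{theorem*}

\begin{theorem*}[Arithmeticity {\cite[IX, (1.16)]{Mar}}]
Let $\bG$ be an adjoint semisimple $\R$-group without anisotropic factors and of
$\R$-rank $\geq2$, and let $\Gamma\subset\bG(\R)$ be an irreducible lattice. There are a
$\Q$-group $\bH$, a decomposition $\bH_\R=\bG\times\bC$ with $\bC(\R)$ compact, and a
subgroup $\widetilde\Gamma\subset\bH(\Q)$ commensurable with $\bH(\Z)$ whose projection to
$\bG(\R)$ is $\Gamma$.
\end{theorem*}

For this standard form of the second theorem, in which all of $\Gamma$ lifts to
$\bH(\Q)$, see \cite[\S6.1]{Zim} and \cite[Proposition 1.2]{BP}. It is used only in
the next subsection.

\subsection{From Lehmer's conjecture to Margulis' conjecture}\label{converse}
Assume Conjecture \ref{lehmer}. The kernel of $\bG(\R)\to\bG'(\R)$ is compact, so it
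meets every lattice in a finite group. Hence the preimage of a suitable
neighborhood in $\bG'(\R)$ is suitable in $\bG(\R)$, and we may assume $\bG=\bG'$.

Let $\varepsilon$ be the constant at level $\dim\bG$, and let $\chi_g$ be the characteristic
polynomial of $\Ad g$. The set $V=\{g\in\bG(\R)\mid \M(\chi_g)<1+\varepsilon\}$ is an open
neighborhood of $1$. Let $\Gamma$ be an irreducible cocompact lattice and let
$\gamma\in\Gamma\cap V$. Lift $\gamma$ to $\tilde\gamma\in\widetilde\Gamma$, and let $P\in\Q[X]$ be the
characteristic polynomial of $\Ad\tilde\gamma$ on $\Lie\bH$. A positive power of
$\tilde\gamma$ lies in $\bH(\Z)$, which preserves the lattice of integer matrices in
$\Lie\bH$. So the roots of $P$ are algebraic integers, and $P\in\Z[X]$.

As $\bC(\R)$ is compact, the roots of $P/\chi_\gamma$ lie on the unit circle. Thus
$s(P)\leq\dim\bG$ and $\M(P)=\M(\chi_\gamma)<1+\varepsilon$, which forces $\M(P)=1$. By
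Kronecker's theorem the roots of $P$ are roots of unity, so $\gamma^k$ is unipotent
for some $k\geq1$. The $\bG(\R)$-conjugacy class of $\gamma^k$ has $1$ in its closure, by
the Jacobson--Morozov theorem. This class is closed because $\Gamma$ is discrete and
cocompact. Therefore $\gamma^k=1$, and Conjecture \ref{margulis} holds.

\section{Proof of the main theorem}

\subsection{Reduction to polynomials with a root on the unit circle}

\begin{lemma}\label{circle}
For each $s$ there is a $\delta>0$ such that every monic irreducible $P\in\Z[X]$ with
$s(P)\leq s$ and $1<\M(P)\leq1+\delta$ has a root on the unit circle.
\end{lemma}

\begin{proof}
Suppose that $P$ has no such root and that $M=\M(P)$ satisfies $1<M<\sqrt5/2$. We
show that only finitely many $P$ are possible, which suffices.

Since $1\leq|P(0)|\leq M$, we have $P(0)=\pm1$. Put $P^*(z)=z^{\deg P}P(1/z)$. Then
$P/P^*\in\Z[[z]]$ and $P/P^*=g/h$, where, with $\beta$ running over the roots of $P$,
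\[
g=\prod_{|\beta|<1}\frac{z-\beta}{1-\bar\beta z}=\sum_{k\geq0}g_kz^k,\qquad
h=\prod_{|\beta|>1}\frac{1-\bar\beta z}{z-\beta}=\sum_{k\geq0}h_kz^k.
\]
Both functions are holomorphic on the closed unit disc and have modulus $1$ on
its boundary, and $|g_0|=|h_0|=1/M$. Parseval's identity gives
$|g_k|,|h_k|\leq(1-M^{-2})^{1/2}$ for $k\geq1$. If $P/P^*=\pm1+bz^k+\cdots$ with $k\geq1$ and
$b\in\Z\setminus\{0\}$, then $g_k=\pm h_k+bh_0$. Hence $M^{-1}\leq2(1-M^{-2})^{1/2}$, that is
$M\geq\sqrt5/2$, which we excluded.

So $P^*=\pm P$, the roots are permuted by inversion, and $\deg P=2s(P)\leq2s$. As the
roots have modulus $<2$, the coefficients of $P$ are bounded in terms of $s$.
\end{proof}

\subsection{The involution $\theta$ and the cocharacter $\lambda$}

\begin{lemma}\label{model}
There are a simply connected $\Q$-group $\tF\subset\GL_n$, an $\R$-isogeny $\tF\to\bF$, an
involutive $\Q$-automorphism $\theta$ of $\tF$, and a nontrivial cocharacter
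$\lambda(z)=\diag(z^{m_1},\dots,z^{m_n})$ of $\tF$, such that
\[
U=\{g\in\tF(\C)\mid \bar g=\theta(g)\}\ \text{ is compact}
\qquad\text{and}\qquad \theta(\lambda(z))=\lambda(z^{-1}).
\]
\end{lemma}

For $\bF=\SL_n$ one can take $\theta(g)={}^tg^{-1}$ and $\lambda(z)=\diag(z,z^{-1},1,\dots,1)$.

\begin{proof}
Let $\ff=\mathfrak{k}\oplus\mathfrak{p}$ be a Cartan decomposition of the Lie algebra of $\bF(\R)$, and
extend its Cartan involution $\theta$ linearly to $\ff_\C$. As $\bF$ is isotropic,
$\theta\neq1$. Let $\kappa$ be the conjugation of $\ff_\C$ with respect to the compact form
$\mathfrak{k}\oplus i\mathfrak{p}$. It commutes with $\theta$, and $\theta\kappa$ is the conjugation with respect
to $\ff$.

\smallskip\noindent\emph{Generators.}
Let $\mathfrak{t}$ be a maximal abelian subspace of $\mathfrak{k}$. Its centralizer in $\ff$ is a
Cartan subalgebra $\mathfrak{t}\oplus\mathfrak{a}$ with $\mathfrak{a}\subset\mathfrak{p}$ \cite[Proposition 6.60]{Kna}. In
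particular no root vanishes on $\mathfrak{t}$, so $i\mathfrak{t}$ contains a regular element. This
element is fixed by $\theta$, so $\theta$ permutes the set $\Delta$ of simple roots that it
determines.

The coroots $h_a$ span $i\mathfrak{t}\oplus\mathfrak{a}$ over $\R$, and $\kappa=-1$ on this space. Hence $\kappa$
exchanges the root spaces of $a$ and $-a$. For a nonzero vector $e$ in the root
space of $a$, the Killing form satisfies $B(e,-\kappa e)>0$, so $[e,-\kappa e]$ is a
positive multiple of $h_a$. We can therefore choose root vectors $e_a$, for
$a\in\Delta$, such that
\[
f_a=-\kappa e_a\quad\text{satisfies}\quad [e_a,f_a]=h_a .
\]
This normalization is preserved by $\theta$, so we may arrange that $\theta e_a=e_{\theta a}$
whenever $\theta a\neq a$. When $\theta a=a$, we have $\theta e_a=\pm e_a$. Thus $\theta$ and $\kappa$ both
preserve the set $\{\pm e_a,\pm f_a\mid a\in\Delta\}$.

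By the theorem of Chevalley and Serre \cite[\S\S18, 25]{Hum}, the Lie algebra
generated over $\Q(i)$ by this set is a $\Q(i)$-form of $\ff_\C$. It is stable under
$\theta$ and $\kappa$. Its $\theta\kappa$-fixed points are therefore a $\theta$-stable $\Q$-form $\ff_\Q$
of $\ff$.

\smallskip\noindent\emph{A grading reversed by $\theta$.}
If $\theta$ fixed every $e_a$, it would fix every $f_a$ and be trivial. So there is an
$a\in\Delta$ with $\theta e_a\neq e_a$. Put
\[
x=h_a-h_{\theta a}\ \text{ if }\theta a\neq a,\qquad x=e_a+f_a\ \text{ if }\theta a=a .
\]
Then $x\neq0$ and $\theta x=\kappa x=-x$, so $x\in\ff_\Q$. Moreover $\ad x$ is diagonalizable with
integer eigenvalues; in the second case this is because $e_a+f_a$ is conjugate to
$h_a$ in the copy of $\mathfrak{sl}_2$ attached to $a$. The eigenspaces form a nontrivial
grading $\ff_\Q=\bigoplus_{j\in\Z}\ff_j$ with $\theta\ff_j=\ff_{-j}$. Letting $z$ act on $\ff_j$ by $z^j$
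defines a nontrivial $\Q$-cocharacter of $\Aut(\ff_\Q)^\circ$, which is inverted by
conjugation by $\theta$.

\smallskip\noindent\emph{The group.}
Let $\tF$ be the simply connected cover of $\Aut(\ff_\Q)^\circ$. Over $\R$ it is the
simply connected cover of $\bF$. The involution $\theta$ lifts to $\tF$, and a positive
power of our cocharacter lifts to a $\Q$-cocharacter $\lambda$ of $\tF$. By uniqueness of
lifts, $\theta$ inverts $\lambda$. The group $U$ consists of the real points of a semisimple
$\R$-group $\bU$ with Lie algebra $\mathfrak{k}\oplus i\mathfrak{p}$, so it is compact. Finally, embed
$\tF$ in some $\GL_n$ over $\Q$, using a basis in which $\lambda$ is diagonal.
\end{proof}

We fix these data from now on. Let $\mu$ be the composite of $\lambda$ with $\tF\to\bF$. It
is a nontrivial $\R$-cocharacter of $\bF$, and it does not depend on any polynomial.

\subsection{The $\Q$-group $\bH$}\label{group}
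Let $P\in\Z[X]$ be monic and irreducible, with $\M(P)>1$ and with a root $\alpha$ on the
unit circle. List its roots of modulus $>1$ as
\[
\underbrace{\beta_1,\dots,\beta_r}_{\text{real}},\qquad
\underbrace{\beta_{r+1},\bar\beta_{r+1},\dots,\beta_{r+t},\bar\beta_{r+t}}_{\text{not real}},
\]
so that $r+2t=s(P)\geq1$. Since $\alpha^{-1}=\bar\alpha$ is a root of $P$, the number $\alpha$ is a
unit of $L=\Q(\alpha)\subset\C$. Complex conjugation restricts to the automorphism
$\tau:\alpha\mapsto\alpha^{-1}$ of $L$, and inversion permutes the roots of $P$. No root equals
$\pm1$, because $P$ is irreducible and $\M(P)>1$.

Define a $\Q$-subgroup $\bH$ of $\Res_{L/\Q}\tF$ by
\[
\bH(A)=\{g\in\tF(L\otimes_\Q A)\mid \tau(g)=\theta(g)\}\qquad\text{for every $\Q$-algebra $A$},
\]
where $\tau$ acts on matrix entries through $L$. We realize $\bH$ as a matrix group
over $\Q$ by means of a $\Z$-basis of $\cO_L^n$. Then
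\begin{equation}\label{points}
\bH(\Q)=U\cap\GL_n(L),\qquad \bH(\Z)=U\cap\GL_n(\cO_L).
\end{equation}

Group the roots of $P$ into pairs $\{\beta,\beta^{-1}\}$, and let $c$ be the number of pairs
on the unit circle. The embeddings $\alpha\mapsto\beta$ of $L$ give
\[
L\otimes_\Q\R\cong(\R\times\R)^r\times(\C\times\C)^t\times\C^c ,
\]
where the $i$-th bracket corresponds to $(\beta_i,\beta_i^{-1})$. Here $\tau$ swaps the two
coordinates of each bracket and conjugates each of the last $c$ coordinates. In a
bracket, the equation $\tau(g)=\theta(g)$ says only that the second coordinate of $g$ is
the image under $\theta$ of the first. In each of the last $c$ coordinates it is the
equation of $\bU$. Hence
\begin{equation}\label{real}
\bH_\R\cong\tF^{\,r}\times(\Res_{\C/\R}\tF)^t\times\bU^c .
\end{equation}
In particular $\bH$ is connected and semisimple. Its absolutely almost simple
factors are indexed by the pairs $\{\beta,\beta^{-1}\}$. The Galois group of $\overline\Q$
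permutes these pairs transitively, so $\bH$ is almost $\Q$-simple.

Dropping the factor $\bU^c$ in \eqref{real} and applying $\tF\to\bF$ to the other factors
gives an $\R$-epimorphism $\pi:\bH\to\bG_{r,t}$ with $(\ker\pi)(\R)$ compact.

\subsection{The lattice and its element}

\begin{lemma}\label{lattice}
The group $\Gamma=\pi(\bH(\Z))$ is an irreducible cocompact arithmetic lattice in
$\bG_{r,t}(\R)$. It contains $\gamma=(\mu(\beta_1),\dots,\mu(\beta_{r+t}))$, which has infinite order.
\end{lemma}

\begin{proof}
The matrix $\lambda(\alpha)=\diag(\alpha^{m_1},\dots,\alpha^{m_n})$ lies in $\GL_n(\cO_L)$ because $\alpha$ is a
unit. It lies in $U$ because
\[
\overline{\lambda(\alpha)}=\lambda(\alpha^{-1})=\theta(\lambda(\alpha)).
\]
So $\lambda(\alpha)\in\bH(\Z)$ by \eqref{points}, and its image under $\pi$ is $\gamma$. As $\mu$ has finite
kernel and $|\beta_1|>1$, the order of $\gamma$ is infinite.

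By \eqref{points}, $\bH(\Q)$ lies in the compact group $U$, so it has no nontrivial
unipotent element. By the compactness criterion, $\bH(\Z)$ is a cocompact lattice
in $\bH(\R)$. The map $\pi:\bH(\R)\to\bG_{r,t}(\R)$ has compact kernel and open image of finite
index, so $\Gamma$ is a cocompact lattice too.

Suppose that $g\in\bH(\Z)$ and that the $i$-th coordinate of $\pi(g)$ is trivial. Then
the field embedding $\alpha\mapsto\beta_i$ sends $g$ into the finite center of $\tF(\C)$, which
leaves finitely many possibilities for $g$. Thus $\Gamma$ meets each proper subproduct
of $\bG_{r,t}(\R)$ in a finite group. Being infinite, $\Gamma$ is irreducible. It is
arithmetic by definition.
\end{proof}

\subsection{Conclusion}
Assume Margulis' conjecture for $\mathscr{T}^{(s)}_\bF$. Fix $(r,t)$ with $1\leq r+2t\leq s$, and let
$V\subset\bG_{r,t}(\R)$ be an open neighborhood of $1$ as in that conjecture. On
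$T=(\R^\times)^r\times(\C^\times)^t$, consider the continuous homomorphism
$\varphi(z)=(\mu(z_1),\dots,\mu(z_{r+t}))$ and the open set
\[
W=\bigcup_{k\geq1}\{z\in T\mid \varphi(z)^k\in V\}.
\]
In a compact group, every element has positive powers arbitrarily close to $1$.
So $W$ contains the compact subgroup $\{z\mid |z_i|=1\text{ for all }i\}$. Being open, it then
contains $\{z\mid 1\leq|z_i|\leq1+\varepsilon_{r,t}\text{ for all }i\}$ for some $\varepsilon_{r,t}>0$.

Let $\varepsilon$ be the least of the finitely many numbers $\varepsilon_{r,t}$ and the $\delta$ of Lemma
\ref{circle}. Suppose that a monic irreducible $P\in\Z[X]$ has $s(P)\leq s$ and
$1<\M(P)\leq1+\varepsilon$. By Lemma \ref{circle} it has a root on the unit circle, so
\S\ref{group} and Lemma \ref{lattice} apply to it, for some $(r,t)$ with
$1\leq r+2t\leq s$. Since $1<|\beta_i|\leq\M(P)$, the point $(\beta_1,\dots,\beta_{r+t})$ lies in $W$. A
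positive power of $\gamma$ is therefore an element of infinite order in $\Gamma\cap V$. This
contradicts the choice of $V$ and proves (a).

For (b), take $\bF=\SL_3$. Every nontrivial group $\bG_{r,t}$ then has $\R$-rank $\geq2$, so
Conjecture \ref{margulis} gives Margulis' conjecture for $\mathscr{T}^{(s)}_\bF$ for all $s$. By
(a), it implies Conjecture \ref{lehmer}. The converse was proved in
\S\ref{converse}.\qed

\begin{remark*}
The map $\pi$ passes through the simply connected cover of $\bG_{r,t}$. The proof
therefore also applies when each $\bG_{r,t}$ is replaced by an isogenous group.
\end{remark*}

\end{document}
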